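\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfM}{\mathsf M}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\circum}{L_{\max}}

\begin{document}

\title{Cycle lengths in sparse random graphs via the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
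Alon, Krivelevich and Lubetzky found the limiting probability that a random $d$-regular graph on $n$ vertices has a cycle of each length from a fixed $\ell$ up to $n$. We give a short proof of their theorem. After the standard reduction to a Hamilton cycle with a random matching, a single second moment estimate supplies all the long cycles, including those that miss boundedly many vertices. We also give a short proof of their companion theorem for $\cG(n,c/n)$ and $\cD(n,c/n)$. It needs no scaling limit for the circumference, and applies to every $c>1$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\sL(G)$ be the set of its cycle lengths and $\circum(G)$ the largest of these ($0$ if there are none); in a digraph only directed cycles count. We consider three models on $n$ vertices: the uniform simple $d$-regular graph $\cG(n,d)$ (always with $dn$ even), the binomial random graph $\cG(n,p)$, and the binomial random digraph $\cD(n,p)$. We write $\llb a,b\rrb=[a,b]\cap\Z$, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

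Alon, Krivelevich and Lubetzky~\cite{AKL} showed that, at constant average degree, gaps in $\sL(G)$ essentially occur only at bounded lengths, where they are governed by Poisson laws. For $c>1$ and $\ell\geq3$, put
\[
\theta(c,\ell)=\prod_{k\geq\ell}\big(1-e^{-c^k/(2k)}\big)\,,\qquad
\theta'(c,\ell)=\prod_{k\geq\ell}\big(1-e^{-c^k/k}\big)\,.
\]
The purpose of this note is to give short proofs of their two main theorems.

\begin{maintheorem}[\cite{AKL}]\label{thm:reg}
Fix $d\geq3$ and $\ell\geq3$, and let $G\sim\cG(n,d)$. Then
\[ \P\big(\llb\ell,n\rrb\subset\sL(G)\big)\to\theta(d-1,\ell)\,,\]
and this probability exceeds $1-2e^{-(d-1)^\ell/(2\ell)}$ for all large $n$.
\end{maintheorem}

The second theorem was obtained in~\cite{AKL} for almost every sufficiently large $c$. Our proof covers the whole supercritical range.

\begin{maintheorem}\label{thm:bin}
Fix $c>1$, $\ell\geq3$ and $0<\epsilon<1$. Then
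\[
\P\big(\llb\ell,(1-\epsilon)\circum(G)\rrb\subset\sL(G)\big)\to
\begin{cases}\theta(c,\ell)&\text{if }G\sim\cG(n,c/n)\,,\\
\theta'(c,\ell)&\text{if }G\sim\cD(n,c/n)\,.\end{cases}
\]
\end{maintheorem}

\subsection{Related work}
The Poisson limit for short cycles in $\cG(n,d)$ is due to Bollob\'as~\cite{Bol80} and Wormald~\cite{Wor81}. Robinson and Wormald~\cite{RW92,RW94} proved that $\cG(n,d)$ is Hamiltonian w.h.p., and their method led to the contiguity theorems of Janson~\cite{Jan95}, Kim and Wormald~\cite{KW01} and others. Theorem~\ref{thm:reg} contains the Hamiltonicity theorem, and like~\cite{AKL} we take contiguity as our starting point. Cycles of one prescribed growing length in $\cG(n,d)$ were studied by Garmo~\cite{Garmo}.

After that starting point, the proof in~\cite{AKL} has two parts. Lengths far from both $0$ and $n$ come from pairs of chords of a Hamilton cycle, in the spirit of {\L}uczak~\cite{Luc91}. These are found by an adaptive exposure, which is controlled through an auxiliary graph and a supermartingale. Lengths close to $n$ come from a coupling with a smaller cubic graph, together with a further theorem of Robinson and Wormald~\cite{RW01} on Hamilton cycles that include and avoid randomly chosen edges.

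For the binomial models, the argument of~\cite{AKL} requires $\circum/n$ to have a limit that is left continuous at $c$, and it relies on the scaling limits of Anastos and Frieze~\cite{AF19,AF20} for large $c$. In $\cG(n,c/n)$ with $c\geq20$, Anastos~\cite{Ana} extended the range of lengths all the way to $\circum(G)$. Bai, Wu and Yan~\cite{BWY} recently established a continuous scaling limit in $\cG(n,c/n)$ for all $c>1$; combined with~\cite{AKL}, this also gives the undirected case of Theorem~\ref{thm:bin}. We do not know of an earlier proof of the directed case for all $c>1$. None of these results, nor~\cite{RW01}, is used below.

\subsection{Proof techniques}
For Theorem~\ref{thm:reg} we count small sets of chords of a Hamilton cycle that are present in a random matching. Chebyshev's inequality shows that two chords create a cycle of length $\ell$ except with probability $O(1/s)$, where $s=\min(\ell,n-\ell)$. This is not summable, but splitting the matching in two gives two attempts, and $O(1/s^2)$ is summable. For a length $n-k$ with $k$ fixed, we delete $k$ consecutive vertices, apply P\'osa rotations~\cite{Posa} to the remaining path, and close it. Each number of rotations contributes $1+o(1)$ to the expected number of cycles obtained, so Chebyshev's inequality suffices again. Some auxiliary results of~\cite{AKL} are sharper than ours (for instance, their error is exponentially small in $s$), but this has no effect on the two theorems.

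For Theorem~\ref{thm:bin} we follow~\cite{AKL} in sprinkling chords on a long cycle. The new point is that, when three chords are used in place of two, about $n^{2/5}$ sprinkled edges suffice for the linear lengths. It is well known that $o(\sqrt n)$ extra edges are negligible in total variation (see~\cite{Jan10}), so they change the circumference by only $o(n)$.

The two-chord configuration that we use is the one that~\cite{AKL} uses for digraphs.

\section{Random regular graphs}

Let $\sfC_n$ be the cycle on $\Z_n$ with edges $\{x,x+1\}$, and let $\sfM$ be a uniformly random matching with $\lfloor n/2\rfloor$ edges on $\Z_n$. Here $n$ may have either parity. Theorem~\ref{thm:reg} will follow from two statements about $\sfC_n\cup\sfM$.

\begin{theorem}\label{thm:bulk}
There is an absolute constant $C$ such that, for all $4\leq\ell\leq n-2$,
\[ \P\big(\ell\notin\sL(\sfC_n\cup\sfM)\big)\leq \frac{C}{\min(\ell,n-\ell)^2}\,.\]
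\end{theorem}

\begin{theorem}\label{thm:top}
For every fixed $k\geq1$, w.h.p.\ $n-k\in\sL(\sfC_n\cup\sfM)$.
\end{theorem}

We use two classical facts about $\cG(n,d)$, for fixed $d\geq3$.

\begin{fact}[{\cite[Cor.~9.6]{JLR}}]\label{fact:poisson}
For fixed $K$, the numbers of cycles of lengths $k=3,\ldots,K$ in $\cG(n,d)$ converge jointly in distribution to independent Poisson variables with means $\lambda_k=(d-1)^k/(2k)$.
\end{fact}

\begin{fact}[{\cite[Thms.~9.30, 9.36(ii), 9.41]{JLR}}]\label{fact:contig}
Let $G^*$ be the union of a uniform Hamilton cycle and an independent graph, which is a uniform perfect matching if $d$ is odd and a uniform Hamilton cycle if $d$ is even. Every increasing graph property that holds w.h.p.\ for $G^*$ holds w.h.p.\ for $\cG(n,d)$.
\end{fact}

Fact~\ref{fact:contig} is contiguity for $d=3,4$, followed by the monotonicity of $\cG(n,d)$ in $d$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:reg}}]
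Fix $K\geq4$. Apply Theorem~\ref{thm:bulk} to the lengths in $\llb K,n-K\rrb$, and Theorem~\ref{thm:top} to the boundedly many lengths strictly between $n-K$ and $n$. Since $\sfC_n$ itself has length $n$,
\[ \P\big(\llb K,n\rrb\not\subset\sL(\sfC_n\cup\sfM)\big)\leq 2C\sum_{s\geq K}s^{-2}+o(1)\,.\]
Hence $\llb\omega_n,n\rrb\subset\sL(\sfC_n\cup\sfM)$ w.h.p.\ whenever $\omega_n\to\infty$. A uniform Hamilton cycle is given by a uniform ordering $w_1,\ldots,w_n$ of the vertices, and so contains the uniform matching $\{w_1w_2,w_3w_4,\ldots\}$. Thus, for either parity of $d$, the graph $G^*$ contains a relabelled copy of $\sfC_n\cup\sfM$. By Fact~\ref{fact:contig},
\begin{equation}\label{eq:reg-long}
\llb\omega_n,n\rrb\subset\sL(G)\quad\text{w.h.p., for every sequence }\omega_n\to\infty\,.
\end{equation}
By Fact~\ref{fact:poisson}, $\P(\llb\ell,K\rrb\subset\sL(G))\to\prod_{k=\ell}^K(1-e^{-\lambda_k})$ for each fixed $K$. So if $\omega_n\to\infty$ slowly enough,
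\begin{equation}\label{eq:short}
\P\big(\llb\ell,\omega_n\rrb\subset\sL(G)\big)\to\prod_{k\geq\ell}(1-e^{-\lambda_k})\,.
\end{equation}
Together, \eqref{eq:reg-long} and~\eqref{eq:short} give the limit. Finally, $\lambda_3\geq\frac43$ and $\lambda_{k+1}\geq\frac32\lambda_k$ imply $\lambda_{\ell+j}\geq\lambda_\ell+j-\frac13$ for $j\geq1$, so that
$1-\theta(d-1,\ell)\leq\sum_{k\geq\ell}e^{-\lambda_k}\leq\big(1+\frac{e^{1/3}}{e-1}\big)e^{-\lambda_\ell}<2e^{-\lambda_\ell}$.
\end{proof}

\subsection{A second moment bound}
Let $U\subset\Z_n$, and let $M$ be a uniformly random matching on $U$ with $t\geq n/20$ edges. Put $\rho=2t/|U|^2$, and note that $\frac1{10n}\leq\rho\leq\frac{10}n$. We may generate $M$ by pairing up consecutive terms of a uniform sequence of $2t$ distinct elements of $U$. Therefore, for any matching $\Gamma$ on $U$ with a bounded number $j$ of edges,
\begin{equation}\label{eq:prob}
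\P(\Gamma\subset M)=\frac{2^j\,t(t-1)\cdots(t-j+1)}{|U|(|U|-1)\cdots(|U|-2j+1)}=\big(1+O(1/n)\big)\rho^{\,j}\,.
\end{equation}

\begin{lemma}\label{lem:second}
Let $\cF$ be a nonempty family of matchings on $U$, each with at most $R$ edges. Let $X$ be the number of members of $\cF$ contained in $M$, and put
\[ \mu=\E X\,,\qquad \beta=\max_{\Gamma\in\cF}\ \sum_{\substack{\Gamma'\in\cF\setminus\{\Gamma\}\\ \Gamma'\text{ shares an edge with }\Gamma}} n^{-|\Gamma'\setminus\Gamma|}\,.\]
Then, for large $n$ and with implicit constants depending only on $R$,
\[ \P(X=0)\leq\frac{1+O(\beta)}{\mu}+O(1/n)\,.\]
\end{lemma}

\begin{proof}
We have $\E X^2=\sum_{\Gamma,\Gamma'}\P(\Gamma\cup\Gamma'\subset M)$. A term vanishes unless $\Gamma\cup\Gamma'$ is a matching, in which case~\eqref{eq:prob} applies. The diagonal contributes $\mu$, the edge-disjoint pairs contribute at most $(1+O(1/n))\mu^2$, and the remaining pairs contribute $O(\beta\mu)$. Now use $\P(X=0)\leq\operatorname{Var}(X)/\mu^2$.
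\end{proof}

\subsection{Proof of Theorem~\ref{thm:bulk}}\label{sec:bulk}
We need the following construction with $r=2$ here, and with $r=3$ in Section~\ref{sec:bin}. Let $2r\leq\ell\leq m-r$. Partition the vertices of $\sfC_m$ into intervals $A_1,B_1,\ldots,A_r,B_r$, in this cyclic order, with
\[ |A_i|\geq2\,,\qquad |B_i|\geq1\,,\qquad |A_1|+\cdots+|A_r|=\ell\,.\]
Bypass each $B_i$ by the chord from the last vertex of $A_i$ to the first vertex of $A_{i+1}$ (indices modulo $r$). These $r$ chords form a matching, and together with the paths $A_1,\ldots,A_r$ they form an $\ell$-cycle. Let $\cS_r(m,\ell)$ be the family of matchings obtained in this way.

Of the two sides of a chord, the bypassed one is the side that contains no end of another chord. So the matching determines the partition up to a cyclic shift of the indices, and
\begin{equation}\label{eq:count}
|\cS_r(m,\ell)|=\frac mr\binom{\ell-r-1}{r-1}\binom{m-\ell-1}{r-1}=\Theta\big(m\,\ell^{r-1}(m-\ell)^{r-1}\big)\,.
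\end{equation}

Now let $\cS=\cS_2(n,\ell)$ and $s=\min(\ell,n-\ell)$, so that $|\cS|=\Theta(n^2s)$. We may assume that $n$ is large. A given chord belongs to at most $2\ell$ members of $\cS$, since there are two choices for the side $B_1$ that it bypasses, and then $|A_1|$ determines the partition. Also, $\cS$ is invariant under translations of $\Z_n$, so each vertex is covered by exactly $4|\cS|/n$ of its members.

Suppose that $U\subset\Z_n$ misses at most $n/8$ vertices. Then at least half of the members of $\cS$ lie inside $U$. Applying Lemma~\ref{lem:second} to these members, with $\mu=\Theta(s)$ and $\beta\leq2\cdot2\ell/n\leq4$, we get:
\begin{equation}\label{eq:attempt}
\begin{gathered}\text{a uniform matching on $U$ of any given size $t\geq n/20$}\\ \text{contains a member of $\cS$ with probability $1-O(1/s)$.}\end{gathered}
\end{equation}

Let $M_1$ consist of $\lfloor n/16\rfloor$ edges of $\sfM$ chosen uniformly at random, and let $M_2=\sfM\setminus M_1$. Then $M_1$ is a uniform matching on $\Z_n$. Given $M_1$, the matching $M_2$ is uniform on the uncovered vertices, and at most $n/8$ vertices are covered. Applying~\eqref{eq:attempt} to $M_1$, and then conditionally to $M_2$, shows that $\sfM$ contains no member of $\cS$ with probability $O(1/s^2)$. \qed

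\subsection{Proof of Theorem~\ref{thm:top}}
Fix $R\geq2$, on which implicit constants may depend, as they may on $k$. Distances are measured along $\sfC_n$. For $2\leq r\leq R$, call $(x_1,\ldots,x_r)\in\Z_n^r$ \emph{spread} if its entries are at pairwise distance more than $3(k+1)$. There are $(1-o(1))n^r$ spread sequences of length $r$.

Given a spread sequence, put $y_1=x_1-k-1$, and let $P_1=(x_1,x_1+1,\ldots,y_1)$, a path on $n-k$ vertices. For $i=2,\ldots,r$, given the path $P_{i-1}$ from $x_1$ to $y_{i-1}$, let $y_i$ be the successor of $x_i$ on it, and rotate:
\[ P_i=P_{i-1}-x_iy_i+y_{i-1}x_i\,.\]
This is a path from $x_1$ to $y_i$ on the same vertices. By induction, the edges of $\sfC_n$ missing from $P_{i-1}$ lie within distance $k+1$ of $\{x_1,\ldots,x_{i-1}\}$. So both edges of $\sfC_n$ at $x_i$ do belong to $P_{i-1}$, and $y_i=x_i\pm1$. The edge $y_rx_1$ closes $P_r$. Thus
\[ \Gamma=\{y_1x_2,\ y_2x_3,\ \ldots,\ y_rx_1\}\]
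is a matching for which $\sfC_n\cup\Gamma$ has a cycle of length $n-k$. Let $\cF$ be the family of all these matchings, for $2\leq r\leq R$. We apply Lemma~\ref{lem:second} to $\cF$, with $U=\Z_n$ and $M=\sfM$.

Call the pairs $\{x_i,y_i\}$ the \emph{links} of $\Gamma$. They can be read off from $\Gamma$, being exactly the pairs of its vertices at distance at most $k+1$. The links and the edges of $\Gamma$ form a single alternating cycle $x_1y_1x_2y_2\cdots x_ry_r$. Since $k\geq1$, only the link $\{x_1,y_1\}$ has length $k+1$, and the relation $y_1=x_1-k-1$ identifies $x_1$. Following the alternating cycle then recovers the whole sequence. So distinct spread sequences give distinct matchings, and by~\eqref{eq:prob} with $\rho=(1+o(1))/n$,
\[ \mu=\sum_{r=2}^R(1+o(1))\,n^r\rho^{\,r}=R-1+o(1)\,.\]

To bound $\beta$, fix $\Gamma\in\cF$. Suppose that $\Gamma'\in\cF\setminus\{\Gamma\}$ comes from $(x'_1,\ldots,x'_r)$ and shares exactly $j\geq1$ edges with $\Gamma$. If $j=r$, then all edges and links of $\Gamma'$ are edges and links of $\Gamma$. One alternating cycle then contains the other, forcing $\Gamma'=\Gamma$. Hence $j<r$, and so the $j$ shared edges touch at least $j+1$ of the $r$ links on the alternating cycle of $\Gamma'$. It follows that at least $j+1$ of the $x'_i$ lie within distance $k+1$ of a vertex of $\Gamma$. This leaves $O(n^{r-j-1})$ choices for $\Gamma'$, each of weight $n^{-(r-j)}$. Summing over $r$ and $j$ gives $\beta=O(1/n)$.

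Lemma~\ref{lem:second} now yields $\limsup_n\P(n-k\notin\sL(\sfC_n\cup\sfM))\leq1/(R-1)$, and $R$ was arbitrary. \qed

\section{Binomial random graphs}\label{sec:bin}

We treat graphs and digraphs together. In the directed case, $\sfC_m$ is oriented from $x$ to $x+1$, and a chord is an ordered pair. The chords in the definition of $\cS_r(m,\ell)$ are oriented from $A_i$ to $A_{i+1}$, so the resulting $\ell$-cycle is directed and~\eqref{eq:count} is unchanged.

\begin{theorem}\label{thm:sprinkle}
For every $0<\eta<1$ there is $a>0$ with the following property. Let $m\geq3/\eta$, and let $H$ be obtained from $\sfC_m$ by adding each chord independently with probability $q$. Then, for $6\leq\ell\leq(1-\eta)m$,
\[ \P(\ell\notin\sL(H))\leq\exp\big(-a\min\{m^3\ell^2q^3,\ m^2q\}\big)\,.\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sprinkle}}
Let $X$ count the members of $\cS=\cS_3(m,\ell)$ contained in $H$. Janson's inequality~\cite[Thm.~2.14]{JLR} states that $\P(X=0)\leq\exp(-\mu^2/(2\bar\Delta))$. Here $\mu=\E X$, and $\bar\Delta$ is the sum of $q^{|\Gamma\cup\Gamma'|}$ over the ordered pairs $\Gamma,\Gamma'\in\cS$ that share a chord, the diagonal included. By~\eqref{eq:count}, $\mu=\Theta(m^3\ell^2q^3)$, with constants depending on $\eta$.

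One chord lies in at most $2\ell^2m$ members of $\cS$: choose the side $B_1$ that it bypasses, and then $|A_1|,|A_2|,|B_2|$. Two chords lie in at most $2\ell$ members: choose which of them bypasses $B_1$ and which bypasses $B_2$, and then $|A_1|$. Using $2\ell q\leq1+\ell^2q^2$, we obtain
\[ \bar\Delta\leq\mu\,(1+6\ell q+6\ell^2mq^2)=O\big(\mu\,(1+\ell^2mq^2)\big)\,.\]
Hence $\mu^2/\bar\Delta=\Omega(\min\{m^3\ell^2q^3,m^2q\})$. \qed

\subsection{Consequences for \texorpdfstring{$\cG(n,p)$}{G(n,p)} and \texorpdfstring{$\cD(n,p)$}{D(n,p)}}
Two classical facts are needed, each valid in both models with $p=c/n$ and $c>1$ fixed.

First, there is $\gamma=\gamma(c)>0$ such that $\circum\geq\gamma n$ w.h.p. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved this for paths; a cycle is obtained by sprinkling an edge from the last third of such a path to its first third.

Second, the Poisson limit of Fact~\ref{fact:poisson} holds with $\lambda_k=c^k/(2k)$ in $\cG(n,p)$~\cite[Cor.~4.9]{Bol01}, and with $\lambda_k=c^k/k$ in $\cD(n,p)$. The proof is the same in both models. In a joint factorial moment, tuples of vertex-disjoint cycles give the Poisson value up to $o(1)$. Any other tuple of distinct cycles has more edges than vertices in its union, so these tuples contribute $O(1/n)$.

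\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bin}}]
Let $p=c/n$, fix $1<c'<c$, and put $\gamma=\gamma(c')$. For $c'/n\leq p'<p$, we may generate $G$ by first drawing $G'$ with edge probability $p'$, and then adding each possible edge independently with probability $q=\frac{p-p'}{1-p'}\geq p-p'$. By monotonicity, $m:=\circum(G')\geq\gamma n$ w.h.p. Conditionally on such a $G'$, Theorem~\ref{thm:sprinkle} applies to a longest cycle of $G'$ and the added edges. We use this for two values of $p'$.

Take $p'=c'/n$ and $\eta=\frac12$. A length $k\in\llb6,\gamma n/2\rrb$ is missing from $\sL(G)$ with conditional probability at most $e^{-\Omega(\min(k^2,n))}\leq e^{-\Omega(k)}$. Therefore
\begin{equation}\label{eq:low}
\llb\omega_n,\gamma n/2\rrb\subset\sL(G)\quad\text{w.h.p., for every sequence }\omega_n\to\infty\,.
\end{equation}

Now take $p'=p-n^{-8/5}$ and $\eta=\epsilon/2$. For $k\geq\gamma n/2$ we have $m^3k^2q^3=\Omega(n^{1/5})$ and $m^2q=\Omega(n^{2/5})$. A union bound over $k$ gives
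\begin{equation}\label{eq:high}
\llb\gamma n/2,(1-\tfrac\epsilon2)\circum(G')\rrb\subset\sL(G)\quad\text{w.h.p.}
\end{equation}
To compare the two circumferences, let $W$ be the density of the law of $G'$ with respect to the law of $G$. Then $\E W(G)=1$. As there are at most $n^2$ independent edge variables,
\[ \E W(G)^2\leq\Big(1+\frac{(p-p')^2}{p(1-p)}\Big)^{n^2}=1+O(n^{-1/5})\,.\]
Consequently,
\[ \E\big[\circum(G)-\circum(G')\big]=\E\big[\circum(G)\,(1-W(G))\big]\leq n\sqrt{\operatorname{Var}W(G)}=O(n^{9/10})\,.\]
The difference on the left is nonnegative, because $G'\subset G$. By Markov's inequality it is w.h.p.\ at most $\epsilon\gamma n/2\leq\frac\epsilon2\circum(G)$, and then $(1-\frac\epsilon2)\circum(G')\geq(1-\epsilon)\circum(G)$.

Combining this with~\eqref{eq:low} and~\eqref{eq:high}, we find that $\llb\omega_n,(1-\epsilon)\circum(G)\rrb\subset\sL(G)$ w.h.p.\ whenever $\omega_n\to\infty$. Choose $\omega_n=o(n)$ growing slowly enough for~\eqref{eq:short} to hold with the present means $\lambda_k$. Since $\omega_n\leq(1-\epsilon)\circum(G)$ w.h.p., the probability in the theorem tends to $\prod_{k\geq\ell}(1-e^{-\lambda_k})$. This is $\theta(c,\ell)$ for graphs and $\theta'(c,\ell)$ for digraphs.
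\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. The longest path in a random graph. \emph{Combinatorica} 1 (1981), 1--12.

\bibitem{AKL} Y.~Alon, M.~Krivelevich and E.~Lubetzky. Cycle lengths in sparse random graphs. arXiv:2008.13591.

\bibitem{Ana} M.~Anastos. A note on long cycles in sparse random graphs. arXiv:2105.13828.

\bibitem{AF19} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. arXiv:1907.03657.

\bibitem{AF20} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random digraph. arXiv:2001.06481.

\bibitem{BWY} H.~Bai, X.~Wu and J.~Yan. On Erd\H{o}s's conjecture on longest cycles in random graphs. arXiv:2612.40658.

\bibitem{Bol80} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

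\bibitem{Bol01} B.~Bollob\'as. \emph{Random Graphs}, 2nd ed. Cambridge University Press, 2001.

\bibitem{Garmo} H.~Garmo. The asymptotic distribution of long cycles in random regular graphs. \emph{Random Structures Algorithms} 15 (1999), 43--92.

\bibitem{Jan95} S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{Jan10} S.~Janson. Asymptotic equivalence and contiguity of some random graphs. \emph{Random Structures Algorithms} 36 (2010), 26--45.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KW01} J.~H. Kim and N.~C. Wormald. Random matchings which induce Hamilton cycles, and Hamiltonian decompositions of random regular graphs. \emph{J. Combin. Theory Ser. B} 81 (2001), 20--44.

\bibitem{Luc91} T.~{\L}uczak. Cycles in random graphs. \emph{Discrete Math.} 98 (1991), 231--236.

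\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{RW92} R.~W. Robinson and N.~C. Wormald. Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{RW94} R.~W. Robinson and N.~C. Wormald. Almost all regular graphs are Hamiltonian. \emph{Random Structures Algorithms} 5 (1994), 363--374.

\bibitem{RW01} R.~W. Robinson and N.~C. Wormald. Hamilton cycles containing randomly selected edges in random regular graphs. \emph{Random Structures Algorithms} 19 (2001), 128--147.

\bibitem{Wor81} N.~C. Wormald. The asymptotic distribution of short cycles in random regular graphs. \emph{J. Combin. Theory Ser. B} 31 (1981), 168--182.

\end{thebibliography}

\end{document}
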